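\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MO}[1]{\textup{Min Ones}$(#1)$}
\newcommand{\collapse}{$\mathrm{coNP}\subseteq\mathrm{NP/poly}$}
\newcommand{\iocollapse}{$\mathrm{coNP}\subseteq\mbox{\textup{io-NP/poly}}$}
\newcommand{\qcollapse}{$\mathrm{coNP}\subseteq\mathrm{NQP/qpoly}$}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\mal}{mal}
\DeclareMathOperator{\val}{val}

\title{Preprocessing of Min Ones Problems over Finite Domains:\\ An Undecidable Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

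\begin{abstract}
The problem \MO{\Gamma} asks whether a formula over a finite constraint language~$\Gamma$ has a solution with at most~$k$ non-zero variables. For Boolean languages, Kratsch and Wahlstr\"om showed that the existence of a polynomial kernel can be read off from closure properties of the relations. We consider arbitrary finite domains. We introduce the \emph{spread} of~$\Gamma$, the largest number of variables that the optimal solutions of a formula with optimum at most~$k$ can use between them. If the spread is polynomial, then the problem is solved by a Turing kernel whose queries have polynomial \emph{total} length. Otherwise there is no such algorithm, and in particular no polynomial kernel, unless \iocollapse.
We then prove that the border of this dichotomy is undecidable. On a fixed domain of six elements, no algorithm separates the languages that have a kernel with~$O(k^3)$ variables from those for which the problem is WK[1]-complete. Thus, unless \collapse, no effective classification of polynomial kernels for all finite domains exists. We also give a language on four elements that has a kernel of size~$k^{O(\log k)}$, but no polynomial kernel unless \collapse.
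\end{abstract}

\section{Introduction}

A polynomial kernelization turns an instance of a parameterized problem, in polynomial time, into an equivalent instance whose size is polynomial in the parameter. It is the standard model of efficient preprocessing. Since the work of Bodlaender et al.~\cite{BDFH} and of Fortnow and Santhanam~\cite{FS} it has been possible to rule out such algorithms under a classical complexity hypothesis. With tools available in both directions, one would like a general criterion that tells from the description of a problem whether it has a polynomial kernel.

Constraint satisfaction problems (CSPs) are the usual testing ground for questions of this kind. Kratsch and Wahlstr\"om~\cite{KW} found a criterion for the Boolean problems \MO{\Gamma}, parameterized by the number of true variables. If the problem is in P, or if all relations in~$\Gamma$ have a closure property called mergeability, then there is a polynomial kernel. In all other cases they give a reduction from \textsc{Exact Hitting Set}. This excludes polynomial kernels unless \collapse, and by~\cite{HKSWW} it makes the problem complete for the class WK[1].

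For classical complexity, Schaefer's Boolean dichotomy~\cite{Schaefer} was eventually extended to all finite domains, with a decidable criterion~\cite{Bulatov,Zhuk}, and the same is true for optimization problems~\cite{KKR}. We ask whether kernelization follows this pattern. As in the work of Bulatov and Marx~\cite{BM}, the domain has one free value~$0$, and the parameter bounds the number of variables that take other values. All these problems are fixed-parameter tractable~\cite{BM}.

\vskip4pt
\noindent\textbf{Related work}\hskip8pt
Kratsch, Marx, and Wahlstr\"om~\cite{KMW} classified the kernelizability of the Boolean Max Ones and Exact Ones problems. Over larger domains, Bulatov and Marx~\cite{BM} classified the fixed-parameter tractability of finding exactly~$k$ non-zero variables, for languages closed under substitution of constants. Kernels for finite-domain CSPs have mainly been studied with the number of variables as the parameter~\cite{LW,BGJLW}. In that setting a polynomial kernel always exists, and the question is its degree.

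Dell and van Melkebeek~\cite{DvM} showed that lower bounds by composition also apply to oracle communication protocols, in which the preprocessing algorithm may talk to an oracle for several rounds. Hermelin et al.~\cite{HKSWW} introduced WK[1] and conjectured that its complete problems do not even have polynomial Turing kernels. Witteveen et al.~\cite{WBT} separated several kinds of kernels by diagonalization. Bounds on the union of all small minimal solutions go back to Damaschke~\cite{Damaschke}, and Fellows and Jansen~\cite{FJ} related kernel size to the size of obstructions.

\vskip4pt
\noindent\textbf{Our work}\hskip8pt
We prove a dichotomy for all finite constraint languages on all finite domains. It is governed by a combinatorial function~$\nu_\Gamma(k)$ that we call the \emph{spread}. If the spread is polynomial, then \MO{\Gamma} has an oracle protocol of polynomial cost (Theorem~\ref{th:upper}). Otherwise it has none, unless \iocollapse{} (Theorem~\ref{th:lower}). The positive case cannot be strengthened from protocols to kernels, unless \collapse{} (Proposition~\ref{prop:rounds}).

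Our main result is that, in contrast to the Boolean case, no effective criterion exists (Theorem~\ref{th:undec}). From an instance of Post's correspondence problem we compute a language on six elements. If the instance has no solution, then the Min Ones problem has a kernel with~$O(k^3)$ variables. If it has a solution, then the problem is WK[1]-complete. Hence it is undecidable whether the spread is polynomial. Unless \collapse, it is also undecidable whether a polynomial kernel exists.

The hard side of the dichotomy also has more structure than in the Boolean case. We give a language on four elements whose optimal kernel size lies between~$k^{\Omega(\sqrt{\log k})}$ and~$k^{O(\log k)}$, under a quasi-polynomial version of the usual hypothesis (Theorem~\ref{th:quasi}). Its Min Ones problem then has no polynomial kernel, and is not WK[1]-hard either.

\vskip4pt
\noindent\textbf{Structure of the paper}\hskip8pt
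Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:spread} introduces the spread. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two sides of the dichotomy. In Section~\ref{sec:gates} we develop languages that simulate circuits and obtain the four-element example. Section~\ref{sec:undec} proves undecidability. These two sections do not depend on the dichotomy. Section~\ref{sec:concl} lists consequences and open problems.

\section{Constraint Satisfaction Problems over Finite Domains}\label{sec:prelim}

A \emph{domain} is a finite set~$D$ with a distinguished element~$0$. A \emph{language}~$\Gamma$ is a finite set of relations on~$D$, and~$d$ denotes their maximum arity. A \emph{formula} over~$\Gamma$ is a conjunction of constraints~$R(x_1,\dots,x_m)$ with~$R\in\Gamma$, in which variables may repeat. A \emph{solution} is an assignment that satisfies all constraints. Its \emph{support} is the set of its non-zero variables, and its \emph{weight} is the size of its support. A solution of minimum weight is \emph{optimal}. The problem \MO{\Gamma} is the following.
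\begin{quotation}
\noindent\textbf{Input:} A formula~$\F$ over~$\Gamma$ and an integer~$k$.

\noindent\textbf{Parameter:} $k$.

\noindent\textbf{Task:} Decide whether~$\F$ has a solution of weight at most~$k$.
\end{quotation}

A \emph{protocol} is a deterministic polynomial-time algorithm that decides a problem with the help of an oracle for some fixed language. Its \emph{cost} is the total length of its queries, written one after another in a self-delimiting binary code. This is the model of~\cite{DvM}, up to polynomial changes in the cost. A kernel is a protocol with a single query. A protocol whose cost is polynomial in~$k$ is a particular kind of polynomial Turing kernel.

A \emph{polynomial parameter transformation} is a polynomial-time many-one reduction that increases the parameter at most polynomially. The class WK[1] is closed under these reductions. We use that \textsc{Clique}, with parameter~$k\log n$, is WK[1]-complete, and that Boolean \textsc{Min Ones $d$-SAT} is in WK[1] for every~$d$~\cite{HKSWW}. Every problem \MO{\Gamma} is in WK[1]: use one Boolean variable for each pair of a variable and a non-zero value, and forbid each bad combination by a clause.

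Our lower bounds are conditional. The statement \collapse{} says that every language in coNP has nondeterministic circuits of polynomial size. The statement \iocollapse{} asks for such circuits at infinitely many input lengths only. The statement \qcollapse{} asks for circuits of size~$2^{(\log n)^{O(1)}}$ at all lengths. Logarithms are binary. We use the following known lemma, and include its proof because we need it for a single input length.

\begin{lemma}[\cite{FS,DvM}]\label{lm:fs}
Let~$L$ be a set of binary strings. Suppose that an oracle algorithm with time and advice at most~$\tau$ decides, at cost less than~$t$, whether at least one of~$t$ given strings of length~$n$ is in~$L$. Then the strings of length~$n$ outside~$L$ are recognized by a nondeterministic circuit of size~$(nt\tau)^{O(1)}$.
\end{lemma}
\begin{proof}
The \emph{transcript} of a run is its list of queries and answers. There are fewer than~$2^t$ transcripts. Let~$S$ be a non-empty set of strings of length~$n$ outside~$L$. Some transcript is shared by at least~$(|S|/2)^t$ tuples in~$S^t$, and these tuples contain at least half of the strings in~$S$. Repeating this gives at most~$n+1$ transcripts that cover all strings of length~$n$ outside~$L$. The circuit stores them. On input~$x$ it guesses a tuple containing~$x$, and checks that the algorithm follows a stored transcript on this tuple and rejects. Since the stored answers are correct, this is possible only if~$x\notin L$.
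\end{proof}

\section{Spread}\label{section:spread}\label{sec:spread}

\begin{definition}
The \emph{spread}~$\nu_\Gamma(k)$ is the maximum size of the union of the supports of all optimal solutions of~$\F$, taken over all formulas~$\F$ over~$\Gamma$ that have a solution of weight at most~$k$. The spread is \emph{polynomial} if~$\nu_\Gamma(k)=k^{O(1)}$.
\end{definition}

The spread is finite. Every optimal solution is found by starting from the zero assignment and repeatedly giving a non-zero value to a variable of a violated constraint, so~$\nu_\Gamma(k)\le k(d|D|)^k$. For \textsc{Vertex Cover} the spread is~$O(k^2)$~\cite{Damaschke}.

To make use of large spread we work with weighted formulas. Each variable~$x$ has a positive integer weight~$w(x)$, and the weight of a solution is the total weight of its support. A \emph{gadget} is a satisfiable weighted formula. Its \emph{states} are its solutions of minimum weight, and this weight is its \emph{optimum}. To \emph{glue} weighted formulas is to take their conjunction, adding up the weights of shared variables.

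\begin{lemma}\label{lm:ops}
\begin{enumerate}
\item A weighted formula can be replaced by an unweighted formula with the same minimum weight, in time polynomial in its size and its largest weight.
\item If some assignment is a state of each of several gadgets, then the states of the glued gadget are exactly the assignments with this property. Its optimum is the sum of their optima.
\item Let~$Y$ be a set of variables in a gadget with optimum~$c$. If each weight~$w(x)$ is replaced by~$(c+2)w(x)-[x\in Y]$, then the new states are those old states that have the most non-zero variables in~$Y$. With~$(c+2)w(x)+[x\in Y]$, they are those that have the fewest.
\end{enumerate}
\end{lemma}
\begin{proof}
For part~1, replace~$x$ by~$w(x)$ copies, and impose each constraint on all choices of copies of its variables. A solution of the old formula gives a solution of the new one with the same weight. Conversely, given a solution of the new formula, choose one copy of each variable, preferring a copy with value~$0$. This gives a solution of the old formula of no larger weight. Part~2 is immediate.

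For part~3, a solution of old weight~$c'$ has at most~$c'$ non-zero variables. In the first case, old states get weight at most~$c(c+2)$, and other solutions get weight at least~$(c+1)^2$. In the second case the bounds are~$c(c+3)$ and~$(c+1)(c+2)$.
\end{proof}

We refer to part~3 as \emph{maximizing} or \emph{minimizing on}~$Y$. Large spread yields the following kind of gadget.

\begin{definition}
Let~$a,b\in D\setminus\{0\}$. An \emph{$(a,b)$-star} is a gadget with a distinguished variable, its \emph{center}, and a set of further variables, its \emph{leaves}, such that:
\begin{itemize}
\item in no state are the center and a leaf both non-zero;
\item each of the following assignments to the center and the leaves extends to a state: all are~$0$; the center is~$b$ and the rest are~$0$; any one leaf is~$a$ and the rest are~$0$.
\end{itemize}
\end{definition}

A star remains a star if only some of its leaves are regarded as leaves.

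\begin{lemma}\label{lm:star}
Suppose that the spread of~$\Gamma$ is not polynomial, and fix an integer~$e\ge1$. There are~$a,b$ such that for infinitely many~$k$ there is an $(a,b)$-star with~$k^e$ leaves, with optimum at most~$k(k+2)$, and with size and weights polynomial in~$k$.
\end{lemma}
\begin{proof}
There are infinitely many~$k$ with~$\nu_\Gamma(k)\ge k^{e+3}$. Take a large one, and a formula that attains the spread. Fix an optimal solution~$h_0$ with support~$\{x_1,\dots,x_m\}$, where~$m\le k$. Let~$U_i$ be the union of the supports of those optimal solutions that are non-zero on~$x_1,\dots,x_i$. Then~$|U_0|\ge k^{e+3}$ and~$U_m=\{x_1,\dots,x_m\}$. Hence for some~$i$ the set~$Y=U_{i-1}\setminus U_i$ has at least~$k^{e+2}-1$ elements.

Maximize on~$\{x_1,\dots,x_{i-1}\}$. The states of the resulting gadget are the optimal solutions that are non-zero on these variables, and its optimum~$c$ is at most~$k(k+2)$. Let~$x_i$ be the center and~$b=h_0(x_i)$. By the definition of~$U_i$, no state is non-zero both on~$x_i$ and on a variable in~$Y$. In particular~$h_0$ vanishes on~$Y$.

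For each~$\ell\in Y$ choose a state~$h_\ell$ with~$h_\ell(\ell)\ne0$. Keep a~$1/|D|$ fraction of~$Y$ on which~$h_\ell(\ell)$ has a common value~$a$. Join distinct~$\ell,\ell'$ by an edge if~$h_\ell(\ell')\ne0$ or~$h_{\ell'}(\ell)\ne0$. This graph has average degree at most~$2k$, so for large~$k$ it has an independent set of size~$k^e+1$. Make all but one of its elements leaves. The state chosen for the remaining element is zero on the center and all leaves. We have obtained a star.

It remains to bound the size. At most~$k(k^e+2)$ variables are non-zero in~$h_0$ or in the state chosen for an element of the independent set. Identify all other variables to one variable of weight~$c+1$, and remove duplicate constraints. This keeps exactly the states that vanish on the identified variables. Finally, some pair~$(a,b)$ occurs for infinitely many~$k$.
\end{proof}

\section{Kernelization}\label{sec:upper}

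When the spread is polynomial, we can grow a small subformula until its optimum stops changing.

\begin{theorem}\label{th:upper}
For every language~$\Gamma$, the problem \MO{\Gamma} has a protocol with an oracle in \textup{NP} whose cost is polynomial in~$k+\nu_\Gamma(k)$.
\end{theorem}
\begin{proof}
Let~$(\F,k)$ be an instance. We construct subformulas~$\F_0\subseteq\F_1\subseteq\cdots$ of~$\F$, all regarded as formulas on the variables of~$\F$. Let~$o_j$ be the optimum of~$\F_j$, and let~$X_j$ be the union of the supports of its optimal solutions. We start with no constraints, so~$o_0=0$ and~$X_0=\emptyset$.

Suppose that~$o_j\le k$, so that~$|X_j|\le\nu_\Gamma(k)$. Call two constraints of~$\F$ equivalent if they become identical when all variables outside~$X_j$ are replaced by one blank symbol. There are at most~$|\Gamma|(\nu_\Gamma(k)+1)^d$ classes. Form~$\F_{j+1}$ by adding one constraint from each class to~$\F_j$. If~$\F_{j+1}$ has no solution of weight at most~$k$, reject. If~$o_{j+1}=o_j$, accept. Otherwise compute~$X_{j+1}$ and continue.

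Rejection is correct because~$\F_{j+1}\subseteq\F$. Suppose that~$o_{j+1}=o_j$, and let~$h$ be an optimal solution of~$\F_{j+1}$. Then~$h$ is also optimal for~$\F_j$, so it vanishes outside~$X_j$. It therefore satisfies either all or none of the constraints in each class. Hence it satisfies~$\F$.

The optimum increases in every round but the last, so there are at most~$k+1$ rounds. Each~$\F_j$ has size polynomial in~$k+\nu_\Gamma(k)$ after renaming its variables. We find~$o_j$ and~$X_j$ by asking whether~$\F_j$ has a solution of at most a given weight, possibly with a given variable of~$\F_j$ non-zero.
\end{proof}

The rounds in this protocol cannot be removed in general. The proof combines the minimax argument of Drucker~\cite{Drucker} with an entropy argument that Liu and Vaikuntanathan~\cite{LV} used for private information retrieval.

\begin{proposition}\label{prop:rounds}
There is a language~$\Gamma$ with~$\nu_\Gamma(k)\le k$ such that \MO{\Gamma} has no polynomial kernel unless \collapse.
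\end{proposition}
\begin{proof}
Let~$D=\{0,p,q,1\}$. The language consists of~$\{0\}$, the Horn clause~$x\wedge y\to z$ on~$\{0,1\}$, and
\[
E=\bigl(\{p,q\}^3\setminus\{(p,p,p),(q,q,q)\}\bigr)\cup\{(1,1,1)\},\qquad
E'=\bigl(\{p,q\}\times\{0,1\}\bigr)\cup\{(1,1)\}.
\]
Give~$0$ level~$0$, give~$p$ and~$q$ level~$1$, and give~$1$ level~$2$. Consider the binary operation that returns the argument of lower level, and the first argument in case of a tie. It preserves all four relations, and it intersects supports. Thus all optimal solutions of a formula have the same support, and~$\nu_\Gamma(k)\le k$.

We use the NP-complete problem of 2-coloring a connected 3-uniform hypergraph. Consider hypergraphs of encoding length at most~$n$. Given hypergraphs~$G=(G_{j,\beta})$, with~$1\le j\le m$ and~$\beta\in\{0,1\}$, and a set~$T\subseteq\{0,1\}^m$, we build a formula. Write the edges of~$G_{j,\beta}$ as $E$-constraints, and add~$E'(v,y_{j,\beta})$ for one of its vertices~$v$. This forces~$y_{j,\beta}=1$ precisely if~$G_{j,\beta}$ is not colorable. Put~$z_\beta=y_{1,\beta}$. Add~$z_\pi\wedge y_{j+1,\beta}\to z_{\pi\beta}$ for all binary strings~$\pi$ of length~$j$, $1\le j<m$, and add~$z_i=0$ for~$i\in T$. Let~$k=2m(n+1)$. If the non-colorable hypergraphs are exactly~$G_{1,i_1},\dots,G_{m,i_m}$, then the answer is yes if and only if~$i\notin T$.

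Suppose that a kernel maps this instance to~$s=k^{O(1)}$ bits. Choose~$m=O(\log n)$ with~$2^m\ge2s$. For uniformly random~$T$, let~$I(G,i)$ be the mutual information between the kernel and the bit~$[i\in T]$. These bits are independent, so~$\sum_iI(G,i)\le s$ for every~$G$.

Take any distribution on colorable hypergraphs and any distribution on non-colorable ones. Choose~$i$ uniformly, and draw all~$G_{j,\beta}$ independently from the first distribution. The expectation of~$I(G,i)$ is at most~$1/2$. Now redraw~$G_{1,i_1},\dots,G_{m,i_m}$ from the second distribution, one at a time. At the end~$I(G,i)=1$. Call a choice of~$i$, of one position, and of the hypergraphs at all other positions a \emph{context}. We have shown that in some context the two distributions give expected values of~$I$ that differ by at least~$1/(2m)$, the second being larger.

By the minimax theorem and random sampling, there is a list of polynomially many contexts with the following property. The average of~$I$ over the list is larger by at least~$1/(4m)$ for any non-colorable hypergraph than for any colorable one. This average is a rescaled difference of entropies of efficiently samplable distributions. It is known that deciding which of two distributions sampled by given circuits has larger entropy, under the promise that the entropies differ by at least one, is in AM~\cite{GV,AH}. We amplify the gap by taking products, and represent the threshold by uniform bits. With the list and the threshold as advice, non-colorability is in~$\mathrm{AM/poly}=\mathrm{NP/poly}$.
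\end{proof}

\section{Kernel Lower Bounds}\label{sec:lower}

We now prove the converse of Theorem~\ref{th:upper}. A star only lets its center exclude its leaves. To encode Boolean variables we also need two centers that exclude each other. We get them by making the leaves symmetric.

\begin{lemma}\label{lm:switch}
Suppose that there is an $(a,b)$-star with optimum~$c$ and at least~$2c$ leaves. Then there is a gadget with variables~$y_0,y_1$ such that in every state exactly one of them is non-zero, and such that~$(y_0,y_1)=(b,0)$ and~$(y_0,y_1)=(0,b)$ both extend to states.
\end{lemma}
\begin{proof}
We use exactly~$2c$ leaves. Let~$Y$ be a set of~$2c$ variables. For every bijection between the leaves and~$Y$, take a copy of the star with its leaves named accordingly. Glue these copies, sharing only~$Y$. They have a common state in which all centers are zero and one variable of~$Y$ is non-zero. Minimize on the centers, and then maximize on~$Y$. Call the result~$H$.

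In every state of~$H$ all centers are zero, and between~$1$ and~$c$ variables of~$Y$ are non-zero. The set of restrictions of these states to~$Y$ is invariant under all permutations of~$Y$. Split~$Y$ into sets~$Y_0,Y_1$ of size~$c$. For~$\beta\in\{0,1\}$ glue on another copy of the star, with a new center~$y_\beta$, that shares with~$H$ only~$c$ of its leaves, named~$Y_\beta$.

By symmetry,~$H$ has a state that vanishes on~$Y_1$. It extends to the first new copy with~$y_0=0$, because~$H$ already contains a copy with the same leaf names whose center is zero. It extends to the second new copy with~$y_1=b$. The same holds with~$0$ and~$1$ exchanged, so part~2 of Lemma~\ref{lm:ops} applies. In every state some variable of~$Y$ is non-zero, and hence~$y_0$ or~$y_1$ is zero. Finally, maximize on~$\{y_0,y_1\}$.
\end{proof}

We call such a gadget a \emph{switch}. A \emph{table} is a constraint on one or more Boolean variables that is given by the list of its allowed tuples.

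\begin{theorem}\label{th:lower}
If the spread of~$\Gamma$ is not polynomial, then \MO{\Gamma} has no protocol of polynomial cost, and thus no polynomial kernel, unless \iocollapse.
\end{theorem}
\begin{proof}
Suppose that there is such a protocol, and let~$L\in\mathrm{NP}$. Let~$e\ge3$ be a constant to be chosen below, and take~$a,b$ from Lemma~\ref{lm:star}. One sufficiently large star from that lemma gives a switch, which has constant size. For infinitely many~$n$ we have an $(a,b)$-star with~$t=n^e$ leaves and optimum at most~$n(n+2)$. We use it as advice.

Given~$t$ strings of length~$n$, we first express by tables that one of them is in~$L$. One table, on~$n$ variables, lists the strings. Further tables describe the gates of a verifier circuit for~$L$ on these variables, and force it to accept. Let~$q$ be the number of tables. Their total arity is~$n^{O(1)}$, with an exponent independent of~$e$. Each table has at most~$t$ tuples, which we take to be distinct.

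Represent each Boolean variable~$z$ by a switch~$(y_{z,0},y_{z,1})$, reading~$y_{z,\beta}\ne0$ as~$z=\beta$. For a table on~$(z_1,\dots,z_m)$, create a variable~$\ell_\tau$ for each of its tuples~$\tau$. For each~$i\le m$ and~$\beta\in\{0,1\}$, add a copy of the star with center~$y_{z_i,\beta}$ and leaves~$\{\ell_\tau\mid\tau_i\ne\beta\}$. Glue all these gadgets.

Every Boolean assignment gives a common state of the parts. Set~$y_{z,\beta}=b$ if~$z=\beta$, set~$\ell_\tau=a$ if~$\tau$ agrees with the assignment, and set the remaining centers and leaves to~$0$. Then a star with center~$b$ has no non-zero leaf, and a star with center~$0$ has at most one, as required. So the states of the glued gadget are the common states of its parts. Its optimum~$C$ is the sum of their optima.

Conversely, every state defines a Boolean assignment. If~$\ell_\tau\ne0$, then~$y_{z_i,1-\tau_i}=0$ for all~$i$, so~$\tau$ agrees with this assignment. Thus each table has at most one non-zero variable~$\ell_\tau$. There is a state with~$q$ such variables if and only if the tables can all be satisfied.

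Maximize on the set of all~$\ell_\tau$, remove the weights, and put~$k=(C+2)C-q$. The result is a yes-instance if and only if one of the~$t$ strings is in~$L$. It is computed in time polynomial in~$n$. Moreover,~$k=n^{O(1)}$ with an exponent independent of~$e$. If~$e$ is large enough, the protocol therefore has cost less than~$t$ for all large~$n$, and Lemma~\ref{lm:fs} applies.
\end{proof}

\section{Gate Languages}\label{sec:gates}

The remaining results use languages that evaluate circuits. An extra value~$*$ switches off any gate that has an undetermined input. As a result, a formula gains nothing from nondeterministic choices inside a circuit.

\begin{definition}
Let~$A$ be a finite set that contains two \emph{bits}~$\bar0$ and~$\bar1$, and let~$D=A\cup\{0,*\}$, where~$0,*\notin A$. A \emph{gate} is a partial map~$g$ from~$A^m$ to~$A\cup\{0\}$, with~$m\ge1$. Its relation~$R_g\subseteq D^{m+1}$ consists of:
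\begin{itemize}
\item the all-zero tuple;
\item the tuples~$(\alpha,g(\alpha))$ with~$\alpha$ in the domain of~$g$;
\item the tuples~$(\alpha,b)$ with~$\alpha\in(A\cup\{*\})^m\setminus A^m$ and~$b\in D$.
\end{itemize}
The first~$m$ positions are the \emph{inputs}, and the last is the \emph{output}. For a finite set~$G$ of gates, the language~$\Gamma(G)$ consists of the relations~$R_g$ for~$g\in G$, the unary relation~$\{0\}$, and the ternary graph of the NAND function on the bits.
\end{definition}

Fix an instance~$(\F,k)$ over~$\Gamma(G)$. A variable that occurs in a NAND constraint is a \emph{root}. Roots are non-zero in every solution, so we assume that there are at most~$k$ of them. The \emph{derived} variables form the smallest set that contains the roots, and that contains the output of a gate constraint whenever it contains all its inputs. For each derived variable that is not a root, fix a \emph{defining constraint} whose inputs were derived earlier. By induction, no derived variable takes the value~$*$ in a solution. So in every solution, a defining constraint either has all its variables zero or evaluates its gate.

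\begin{lemma}\label{lm:kernel}
Suppose that we are given a set~$K$ of derived variables such that every solution of weight at most~$k$ vanishes on all other derived variables. Then an equivalent instance~$(\F',k)$ with at most~$k|K|+1$ variables, and size polynomial in this number, can be computed in polynomial time. Moreover, the optimal solutions of~$\F$ of weight at most~$k$ use at most~$k|K|$ variables between them.
\end{lemma}
\begin{proof}
For each gate constraint, draw an arc from each of its variables to each of its inputs. The support of any solution is closed under following arcs. Discard from~$K$ every variable from which more than~$k$ variables are reachable, counting itself. Let~$K'$ be the set of variables reachable from the rest. Then~$|K'|\le k|K|$.

Let~$h$ be a solution of weight at most~$k$. Define~$h'$ to agree with~$h$ on derived variables. Give any other variable the value~$*$ if it is reachable from a non-zero derived variable, and the value~$0$ otherwise. The support of~$h'$ is closed under arcs, and is contained both in~$K'$ and in the support of~$h$.

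We check that~$h'$ is a solution. Constraints on derived variables only are unchanged, and constraints~$x=0$ remain true. Every other constraint is a gate constraint with an input that is not derived. Either all its variables are zero under~$h'$, or all its inputs are non-zero and one of them is~$*$. It holds in both cases.

We may therefore identify all variables outside~$K'$ to one variable, force it to be~$0$, and remove duplicate constraints. If~$h$ is optimal, then~$h$ and~$h'$ have the same support, which gives the last claim.
\end{proof}

For lower bounds we use a deterministic variant of the selection formulas of~\cite{KW}.

\begin{definition}
An \emph{$m$-decoder of weight~$W$} is a formula with~$m$ distinguished roots, the \emph{address}, and with variables~$\ell_z$ for~$z\in\{0,1\}^m$, the \emph{leaves}. For every~$z$ it must have exactly one solution with address~$z$. This solution must have weight at most~$W$, and~$\ell_z$ must be its only non-zero leaf.
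\end{definition}

By forcing leaves to be~$0$, a decoder imposes any desired table on its address. Note also that NAND constraints can evaluate any Boolean circuit on roots, and can force its output.

\begin{lemma}\label{lm:decoder}
Suppose that $m$-decoders of weight~$W(m)$ over~$\Gamma(G)$ can be constructed in time~$2^{O(m)}$.
\begin{enumerate}
\item The spread satisfies~$\nu_{\Gamma(G)}(W(m))\ge2^m/W(m)$.
\item Let~$L\in\mathrm{NP}$. The question whether one of~$2^m$ strings of length~$n$ is in~$L$ reduces in polynomial time to \MO{\Gamma(G)} with~$k=nW(m+1)+n^{O(1)}$.
\item If~$W$ is polynomial, then \MO{\Gamma(G)} is \textup{WK[1]}-complete.
\end{enumerate}
\end{lemma}
\begin{proof}
For part~1, at least~$2^m/W(m)$ solutions of a decoder have the same weight. Force the leaves of all other solutions to be~$0$.

For part~2, use~$m$ bits for the index of a string and~$n$ bits~$z_1,\dots,z_n$ for its contents. For each~$i$, a table on the index and~$z_i$ ensures that~$z_i$ is correct. Add a verifier circuit for~$L$ on~$z_1,\dots,z_n$ and force it to accept. The formula is satisfiable exactly if one of the strings is in~$L$, and all its solutions have weight at most~$k$.

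For part~3, suppose that we seek a clique of size~$\kappa$ in a graph on~$n$ vertices. Use~$\kappa$ groups of~$\lceil\log n\rceil$ bits, and impose the table of edges on each pair of groups. We can take~$k=\kappa^2W(2\lceil\log n\rceil)$.
\end{proof}

Let~$\eq_m$ be the gate that is defined on all $m$-tuples of bits, returns their common value if they are equal, and returns~$0$ otherwise. Let~$A=\{\bar0,\bar1\}$ and~$\Gamma_4=\Gamma(\{\eq_4\})$. This is a language of three relations on four elements.

\begin{lemma}\label{lm:eqkernel}
\MO{\Gamma_4} has a kernel of size~$k^{O(\log k)}$, and~$\nu_{\Gamma_4}(k)\le k^{O(\log k)}$.
\end{lemma}
\begin{proof}
For a derived variable~$x$, let~$S(x)$ be the set of roots from which~$x$ is computed by defining constraints. For a root,~$S(x)=\{x\}$. If~$x$ is non-zero in a solution, then all roots in~$S(x)$ have the same value as~$x$.

We compute for each~$x$ a \emph{key}, which is a set of at most~$\log|S(x)|$ quadruples of roots. In every solution,~$x$ will be non-zero if and only if each quadruple in its key is constant. Roots get the empty key. Now let~$x$ be defined from inputs~$y_1,\dots,y_4$. Recall that either all or none of these are zero.

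If~$S(y_1)$ meets every~$S(y_j)$, then the inputs are equal in every solution. So~$x$ is non-zero exactly when~$y_1$ is, and we give~$x$ the key of~$y_1$. Otherwise two of the sets~$S(y_j)$ are disjoint, and hence~$|S(y_i)|\le|S(x)|/2$ for some~$i$. Choose one root from each of the four sets, and add this quadruple to the key of~$y_i$. The result is a valid key for~$x$.

There are at most~$(k^4+1)^{\log k}$ keys. Variables with the same key are non-zero simultaneously. So in Lemma~\ref{lm:kernel} we may let~$K$ consist of the derived variables whose key belongs to at most~$k$ variables.
\end{proof}

The decoders for~$\Gamma_4$ come from the graphs of Ruzsa and Szemer\'edi~\cite{RS}, which are built from Behrend's progression-free sets~\cite{Behrend}. Such sets were used for polynomial kernel lower bounds in~\cite{DvM}. Here we apply the graphs recursively.

\begin{lemma}\label{lm:eqdecoder}
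Over~$\Gamma_4$, $m$-decoders of weight~$2^{O(m^{2/3})}$ can be constructed in time~$2^{O(m)}$.
\end{lemma}
\begin{proof}
Let~$n\ge5$ and~$w=2^{n(n+1)}$. Consider the~$2^{n^2}$ numbers that have~$n$ digits in base~$2^{n+1}$, all smaller than~$2^n$. The sum of the squares of the digits is less than~$2^{3n}$, so at least~$2^{n^2-3n}$ of these numbers have the same sum. Let~$B\subseteq[0,w)$ be a set of such numbers. Adding two of them causes no carries, and a sphere contains no three collinear points. Hence~$b+b'=2b''$ in~$B$ implies~$b=b'=b''$.

An \emph{$n$-router} has~$10w$ inputs, namely pairs~$(p_u,p'_u)$ for~$0\le u<2w$ and pairs~$(q_v,q'_v)$ for~$0\le v<3w$. For each~$z\in[0,w)$ it has a \emph{group} of outputs
\[
o_{z,b}=\eq_4(p_{z+b},\,p'_{z+b},\,q_{z+2b},\,q'_{z+2b}),\qquad b\in B.
\]
We can send any message~$\mu\in\{\bar0,\bar1\}^B$ to any group~$z$. For each~$b$, give the four inputs of~$o_{z,b}$ the value~$\mu_b$. Set all other pairs to~$(\bar0,\bar1)$. Then group~$z$ has value~$\mu$. If any output~$o_{z',b'}$ is non-zero, then~$z'+b'=z+b_1$ and~$z'+2b'=z+2b_2$ for some~$b_1,b_2\in B$. This gives~$b_1+b'=2b_2$, so~$z'=z$. Hence all other groups are zero.

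An $(n-3)$-router has~$10\cdot2^{(n-3)(n-2)}\le2^{n^2-3n}$ inputs. We can thus choose~$B$ so that each group of an $n$-router is the input of an $(n-3)$-router. Build a tree of routers in this way, with levels~$n=3j+2,\,3j-1,\dots,5$. At the last level take~$|B|=1$, and let the outputs be the leaves. A leaf is specified by one group on each level, that is, by~$\Theta(j^3)$ address bits.

Given an address, work upwards from its leaf to find the message needed on each level. This computes the inputs of the top router by a Boolean circuit of size~$2^{O(j^2)}$, which we implement by NAND constraints. The address then determines all variables. Only one router per level has non-zero inputs, so the weight is~$2^{O(j^2)}$. For given~$m$, take the least~$j$ that provides~$m$ address bits, and replace the surplus bits by constants.
\end{proof}

\begin{theorem}\label{th:quasi}
The spread of~$\Gamma_4$ lies between~$k^{\Omega(\sqrt{\log k})}$ and~$k^{O(\log k)}$, and \MO{\Gamma_4} has a kernel of size~$k^{O(\log k)}$. It has no kernel or protocol of polynomial size or cost unless \collapse, and none of size or cost~$k^{o(\sqrt{\log k})}$ unless \qcollapse.
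\end{theorem}
\begin{proof}
The first sentence follows from Lemmas~\ref{lm:eqkernel} and~\ref{lm:eqdecoder} and part~1 of Lemma~\ref{lm:decoder}. For the second, apply part~2 of Lemma~\ref{lm:decoder} with~$m=\lceil e\log n\rceil$ for a large constant~$e$, or with~$m=\lceil(\log n)^{3/2}\rceil$. In both cases~$k=n^{O(1)}$, with an exponent independent of~$e$. The respective protocol then has cost less than~$2^m$ for large~$n$, and Lemma~\ref{lm:fs} applies.
\end{proof}

\section{Undecidability}\label{sec:undec}

We now construct gate languages that have a small kernel as long as all derived variables can be described by linear forms in the roots. The coefficients of these forms evolve by matrix multiplication, although the domain is finite. If a certain coefficient can ever become zero, the language has decoders of polynomial weight.

Let~$\M$ be a finite set of integer~$3\times3$ matrices, and let~$v\in\Z^3$. The \emph{orbit} of~$(\M,v)$ is the smallest set that contains~$v$ and is closed under multiplication by the matrices in~$\M$. We call~$(\M,v)$ \emph{vanishing} if the orbit contains a vector~$r$ with~$r_1=0$. The next lemma is standard, and the encoding goes back to Paterson~\cite{Paterson}.

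\begin{lemma}\label{lm:pcp}
It is undecidable whether~$(\M,v)$ is vanishing.
\end{lemma}
\begin{proof}
Post's correspondence problem with a prescribed first pair is undecidable~\cite{HU}. Write its words over the digits~$1,2$ and read them as numbers in base~$3$. This reading~$\val$ is injective. Encode a pair of words~$(u,u')$ by the vector~$(\val u-\val u',\,\val u',\,1)$. Appending a fixed pair of words is an integer linear map on these vectors. Let~$\M$ consist of these maps, and let~$v$ encode the first pair.
\end{proof}

We first turn matrices into gates. For any vector~$r$ we use the convention~$r_0=0$. A \emph{difference step} is a linear map~$\Delta\colon\Z^n\to\Z^{n'}$ of the form
\[
(\Delta r)_i=r_{p(i)}-r_{q(i)},\qquad\text{where }p(i),q(i)\in\{0,\dots,n\}\text{ and }p(i)\ne q(i).
\]
A step can keep all coordinates and append a copy of one of them, or the difference of two of them. Repeating this, we can append any integer linear combination. A step can also select coordinates. Hence every integer matrix is a non-empty product of difference steps, and such a factorization can be computed.

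To~$\Delta$ we associate a partial map. It takes a \emph{position}~$\sigma\in\{0,\dots,n\}$ and \emph{selector bits}~$b\in\{0,1\}^{n'}$, and returns a position~$\sigma'\in\{0,\dots,n'\}$. With~$e_i$ denoting the $i$th unit vector, it is defined in exactly the following cases:
\begin{equation}\label{eq:step}
(0,\mathbf{0})\mapsto0,\qquad(p(i),e_i)\mapsto i,\qquad(q(i),e_i)\mapsto0.
\end{equation}
In each case~$(\Delta r)_{\sigma'}=r_\sigma-\sum_ir_{q(i)}b_i$ for every vector~$r$. Now let~$M$ be a product of steps, and compose their partial maps, giving each step its own selector bits. Adding up the identities for the steps, we get
\begin{equation}\label{eq:inv}
(Mr)_{\sigma'}=r_\sigma-\sum_j\gamma_jb_j
\end{equation}
whenever the composed map is defined. Here the sum is over all selector bits, and the integers~$\gamma_j$ depend only on~$r$ and on the factorization.

Let~$A=\{\bar0,\bar1,\bar2,\bar3\}$, so that~$|D|=6$. For an integer matrix~$M$ with three rows and with one or three columns, fix a factorization, and let~$g_M$ be the following gate. Its inputs are a position~$\bar\sigma$, the selector bits, and one last input that must be~$\bar1$. Its output is~$\overline{\sigma'}$. If~$M$ has one column, then the position input must be a bit.

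Finally, let~$\mal$ be the gate that maps three bits~$\bar\alpha,\bar\beta,\bar\gamma$ to~$\overline{\alpha-\beta+\gamma}$, and that is defined when~$\alpha-\beta+\gamma\in\{0,1\}$. Regarding~$v$ as a matrix with one column, we put
\[
\Gamma_{\M,v}=\Gamma\bigl(\{\eq_2,\ \mal,\ g_v\}\cup\{g_M\mid M\in\M\}\bigr).
\]

\begin{lemma}\label{lm:linear}
If~$(\M,v)$ is not vanishing, then \MO{\Gamma_{\M,v}} has a polynomial kernel with~$O(k^3)$ variables, and the spread is~$O(k^3)$.
\end{lemma}
\begin{proof}
Put~$\sgn\bar1=1$,~$\sgn\bar0=-1$, and~$\sgn0=0$. For a vector~$r$, put~$\varphi_r(\bar\sigma)=2r_\sigma-r_1$ and~$\varphi_r(0)=0$. On~$\{0,\bar0,\bar1\}$ we have~$\varphi_r=r_1\sgn$. Fix an instance. Call a function of its solutions~$h$ \emph{linear} if it equals~$\sum_\rho c_\rho\sgn h(\rho)$, where~$\rho$ ranges over the roots and the~$c_\rho$ are rational numbers.

For each derived variable~$x$ we compute a vector~$r$ in the orbit such that~$\varphi_r(h(x))$ is linear. We also compute a linear function~$\lambda_x$ such that~$\lambda_x(h)\ne0$ if and only if~$h(x)\ne0$. In both cases we compute the coefficients.

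Suppose that~$x$ only takes values in~$\{0,\bar0,\bar1\}$. If~$\sgn h(x)$ is linear, we can take~$r=v$ and~$\lambda_x(h)=\sgn h(x)$. Conversely, if~$\varphi_r(h(x))$ is linear for some~$r$ in the orbit, then~$\sgn h(x)$ is linear, because~$r_1\ne0$. This is the only use of the hypothesis. The first observation handles the roots. By the second, when we come to a defining constraint, the sign of every input that the gate requires to be a bit is known to be linear.

If~$x$ is defined as~$\eq_2(y,z)$, then~$\sgn h(x)=(\sgn h(y)+\sgn h(z))/2$. If it is defined as~$\mal(y,y',z)$, then~$\sgn h(x)=\sgn h(y)-\sgn h(y')+\sgn h(z)$. Both identities also hold when all inputs are zero.

Now let~$x$ be defined by a gate~$g_M$ with position input~$y$. If~$M\in\M$, let~$r$ be the vector computed for~$y$. If~$M=v$, let~$r=(1)$. In both cases~$\varphi_r(h(y))$ is linear and~$Mr$ is in the orbit. Let~$\varepsilon$ be the sign of the last input. It is linear. It equals~$1$ when the gate is evaluated, and~$0$ when all variables of the constraint are zero. So we can take~$\lambda_x=\varepsilon$. If~$y_j$ is the input for the selector bit~$b_j$, then
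\[
\varepsilon b_j=\tfrac12\bigl(\sgn h(y_j)+\varepsilon\bigr),\qquad
\varepsilon r_\sigma=\tfrac12\bigl(\varphi_r(h(y))+\varepsilon r_1\bigr),
\]
where the left sides are read as~$0$ when~$\varepsilon=0$. These functions are linear. By~\eqref{eq:inv}, so is~$\varphi_{Mr}(h(x))=2\varepsilon(Mr)_{\sigma'}-\varepsilon(Mr)_1$. This completes the induction.

Each vector~$r$ is obtained from~$v$ by at most as many multiplications as there are variables, so it has polynomial bit length. The coefficients of the linear functions solve a triangular linear system whose entries have polynomial bit length. Hence all of this takes polynomial time.

The coefficient vectors of the functions~$\lambda_x$ lie in a space of dimension at most~$k$. Choose disjoint sets~$K_1,\dots,K_{k+1}$ of derived variables as follows. The vectors for~$K_i$ are to form a basis of the span of the vectors for all derived variables outside~$K_1\cup\dots\cup K_{i-1}$. Let~$K$ be the union of these sets, so that~$|K|\le k(k+1)$. A solution~$h$ of weight at most~$k$ vanishes on some~$K_i$. For a derived variable~$x\notin K$, the function~$\lambda_x$ is a linear combination of the functions for~$K_i$. Thus~$\lambda_x(h)=0$, and~$h(x)=0$. Lemma~\ref{lm:kernel} finishes the proof.
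\end{proof}

In the vanishing case, the gates can compute functions of~$s$ bits from functions of fewer bits.

\begin{lemma}\label{lm:junta}
If~$(\M,v)$ is vanishing, then there is an~$s\ge2$ with the following property. Every bit-valued function on~$\Omega=\{0,1\}^s$ is computed by a circuit of gates of~$\Gamma_{\M,v}$ whose inputs are bit-valued functions that each depend on at most~$s-1$ coordinates. At every point of~$\Omega$, all gates in the circuit are defined and non-zero.
\end{lemma}
\begin{proof}
Take a product~$M_\ell\cdots M_1v$ with~$M_i\in\M$ whose first coordinate is zero. The factorizations of its factors give a sequence of difference steps~$\Delta_1,\dots,\Delta_{s-1}$, starting with those of~$v$. This defines~$s$.

Identify a bit-valued function with the subset of~$\Omega$ on which it is~$\bar1$. Call the set \emph{computable} if it has a circuit as in the statement. The sets~$\emptyset$ and~$\Omega$ are computable, and so is every edge of the cube. If~$X$ and~$Y$ are computable, then~$\mal(X,\emptyset,Y)$ computes their union when they are disjoint, and~$\mal(X,Y,\emptyset)$ computes~$X\setminus Y$ when~$Y\subseteq X$.

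Call a set \emph{balanced} if it has equally many points of even and of odd parity. Along a path~$\omega_0,\omega_1,\dots$ of distinct points in the cube we have
\[
\{\omega_0,\omega_{2i+1}\}=\bigl(\{\omega_0,\omega_{2i-1}\}\cup\{\omega_{2i},\omega_{2i+1}\}\bigr)\setminus\{\omega_{2i-1},\omega_{2i}\}.
\]
So every pair of points of opposite parity is computable, and hence so is every balanced set. It remains to compute a singleton~$\{\omega^*\}$, since every set is a disjoint union of singletons.

We define the position~$\sigma_t(\omega)$ after step~$t$, for all~$\omega\in\Omega$, working backwards. Let~$\sigma_{s-1}$ be~$1$ at~$\omega^*$ and~$0$ elsewhere. Suppose that~$\sigma_t$ is non-zero at no more than~$2^{s-1-t}$ points, where~$t\ge1$. Each parity class has~$2^{s-1}$ points. So we can give each~$\omega$ with~$\sigma_t(\omega)\ne0$ its own partner~$\omega'$, of opposite parity and with~$\sigma_t(\omega')=0$. Let~$p,q$ describe~$\Delta_t$, and let~$i=\sigma_t(\omega)$. Put~$\sigma_{t-1}(\omega)=p(i)$ and~$\sigma_{t-1}(\omega')=q(i)$, and use the selector~$e_i$ at both points. At all other points put~$\sigma_{t-1}=0$ and use the selector~$\mathbf{0}$.

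By~\eqref{eq:step}, step~$t$ maps~$\sigma_{t-1}$ to~$\sigma_t$ at every point. The number of non-zero points has at most doubled. Each selector bit is~$1$ on a union of partner pairs, which is a balanced set.

We arrive at a function~$\sigma_0\colon\Omega\to\{0,1\}$. Apply~\eqref{eq:inv} to the whole product, with~$r=(1)$. The final position is always~$0$ or~$1$, and both of these coordinates of~$M_\ell\cdots M_1v$ are zero. Hence~$\sigma_0=\sum_j\gamma_jb_j$ on all of~$\Omega$. Multiplying by the parity sign and summing over~$\Omega$ shows that~$\sigma_0$ is the indicator of a balanced set.

Thus~$\sigma_0$, all selector bits, and the constant~$\bar1$ are computable. The chain of gates~$g_v,g_{M_1},\dots,g_{M_\ell}$ computes~$\{\omega^*\}$ from them.
\end{proof}

\begin{lemma}\label{lm:polydecoder}
If~$(\M,v)$ is vanishing, then $m$-decoders of weight~$m^{O(1)}$ over~$\Gamma_{\M,v}$ can be constructed in time~$2^{O(m)}$.
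\end{lemma}
\begin{proof}
Take~$s$ from Lemma~\ref{lm:junta}. We may assume that~$m\ge s$, by replacing surplus address bits with constants. Let~$J$ be the set of Boolean functions on~$\{0,1\}^m$ that depend on at most~$s-1$ coordinates. Then~$|J|=O(m^{s-1})$. For each binary string~$\pi$ of length at most~$m$ and each~$f\in J$, create a variable~$x_{\pi,f}$. On address~$c$, this variable is to have the value~$\overline{f(c)}$ if~$\pi$ is a prefix of~$c$, and the value~$0$ otherwise.

For the empty string this is achieved by NAND circuits of constant size. Let~$\pi$ have length~$j<m$, and let~$\beta\in\{0,1\}$ and~$f\in J$. The function~$f'(c)=f(c)\oplus c_{j+1}\oplus\beta$ depends on at most~$s$ coordinates. By Lemma~\ref{lm:junta}, a circuit of constant size computes it from the variables~$x_{\pi,\cdot}$. Add this circuit, call its output~$y$, and define~$x_{\pi\beta,f}$ as~$\eq_2(x_{\pi,f},y)$.

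If~$\pi$ is not a prefix of~$c$, all these variables are zero. Otherwise the two inputs of~$\eq_2$ agree exactly when~$c_{j+1}=\beta$, so~$x_{\pi\beta,f}$ has the required value. The leaves are the variables~$x_{z,f}$ with~$z\in\{0,1\}^m$ and~$f$ the constant function~$1$. Non-zero variables occur only at the~$m+1$ prefixes of the address, so the weight is~$O(m^s)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:undec}
From a pair~$(\M,v)$ one can compute a language~$\Gamma$, on a fixed domain of six elements, such that the following holds.
\begin{enumerate}
\item If~$(\M,v)$ is not vanishing, then~$\nu_\Gamma(k)=O(k^3)$, and \MO{\Gamma} has a polynomial kernel with~$O(k^3)$ variables.
\item If~$(\M,v)$ is vanishing, then~$\nu_\Gamma(k)\ge2^{k^{\Omega(1)}}$, and \MO{\Gamma} is \textup{WK[1]}-complete. It has no kernel or protocol of polynomial size or cost unless \collapse.
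\end{enumerate}
Consequently it is undecidable whether a language on six elements has polynomial spread. Unless \collapse, it is also undecidable whether its Min Ones problem has a polynomial kernel, and whether it has a protocol of polynomial cost.
\end{theorem}
\begin{proof}
Take~$\Gamma=\Gamma_{\M,v}$. Part~1 is Lemma~\ref{lm:linear}. Part~2 follows from Lemmas~\ref{lm:polydecoder} and~\ref{lm:decoder}, using Lemma~\ref{lm:fs} as in the proof of Theorem~\ref{th:quasi}. The consequences follow from Lemma~\ref{lm:pcp}.
\end{proof}

These decoders also show that \MO{\Gamma_4} is not WK[1]-hard unless \qcollapse. Take any vanishing pair, and apply part~2 of Lemma~\ref{lm:decoder} with~$m=\lceil(\log n)^3\rceil$. This gives an instance of a problem in WK[1] with parameter~$n^{O(1)}$. A polynomial parameter transformation to \MO{\Gamma_4}, followed by the kernel of Theorem~\ref{th:quasi}, would compress it to~$2^{O(\log^2n)}<2^m$ bits. Then Lemma~\ref{lm:fs} applies.

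\section{Conclusions}\label{sec:concl}

Over every finite domain, the spread determines whether \MO{\Gamma} has a protocol of polynomial cost, unless \iocollapse. In the Boolean case the same border is given by closure properties of the relations. On six elements it is undecidable, and so is the existence of polynomial kernels unless \collapse. Under this hypothesis, no computable family of closure properties can play the role of mergeability for all finite domains. If the conjecture of Hermelin et al.~\cite{HKSWW} holds, then Theorem~\ref{th:undec} shows that the existence of polynomial Turing kernels is undecidable as well.

Several questions remain open. We have not characterized, even non-effectively, which languages of polynomial spread have a polynomial kernel in the strict sense. We do not know whether the hypothesis of Theorem~\ref{th:lower} can be replaced by~$\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$. This would follow if superpolynomial spread were always superpolynomial for all large~$k$. The exact spread of~$\Gamma_4$ is open, and so is decidability on three, four, or five elements. Our constructions need the two bits in addition to~$0$ and~$*$, so a classification in the style of~\cite{KW} may still be possible on three elements.

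\end{document}
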